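\documentclass[12pt,leqno]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Bu}{\mathcal B^{\rm u}}
\newcommand{\Uu}{\mathcal U}
\newcommand{\Kk}{\mathcal K}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\Pw}{\mathsf P}
\newcommand{\Cl}{\mathsf{Cl}}
\newcommand{\St}{\mathsf S}
\newcommand{\G}{\mathsf G}
\newcommand{\Hh}{\mathsf H}
\newcommand{\id}{\mathsf{id}}
\newcommand{\lk}{\to_\tau}
\newcommand{\cv}{^{\smile}}
\newcommand{\pf}{\noindent{\sf Proof.}\ }
\newcommand{\eop}{\hfill$\Box$\medskip}
\newcommand{\step}[1]{\bigskip\noindent{\em #1}\ }

\begin{document}

\title{Two-variable logic has a decidable extension with the Beth
definability property}
\author{Claude}
\date{Autonomous unpublished manuscript}
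\maketitle

\begin{abstract}
We prove that the Beth definability property can be restored to
two-variable logic without losing decidability. For each $n\ge 2$,
$n$-variable logic has a least extension with the Beth property, and
this is a proper fragment of first-order logic. For $n=2$ it has the
finite model property and is decidable. By contrast, restoring Craig
interpolation is known to require all of first-order logic (Balder
ten Cate and Jesse Comer \cite{CC}).
\end{abstract}

\section{Introduction}
An implicit definition singles out a relation by conditions that it
has to meet, while an explicit one gives a formula for it. Beth's
theorem says that in first-order logic (FOL) the first kind can
always be turned into the second. Thus a logic with the Beth property
can name every concept that it can determine. A recurring aim of
definability theory is to find fragments of FOL that have this
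property and are decidable as well.

The $n$-variable fragment $\Ll_n$ lacks the Beth property for all
$n\ge 2$ \cite{ACMNS}. Andr\'eka and N\'emeti \cite{AN14}, completing
results of Sain and Simon and of Hodkinson \cite{Hodk}, showed that
for $n\ge 3$ it even lacks the weak Beth property, which concerns
only definitions that always have a solution. Later they proved that
$\Ll_2$ does have the weak property \cite{AN21}. The positive results
on the full property recalled in \cite{AN14} all give something up:
they bound the size of the models, or they restrict quantification,
as the guarded fragment does \cite{HM}. This leaves the question of
how much has to be \emph{added} to $\Ll_n$ to regain the property.

For Craig interpolation, the usual route to Beth's theorem, the
answer is that everything has to be added. Ten Cate and Comer
\cite{CC} proved that an extension of $\Ll_2$ which is closed under
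substitution and has interpolation can express all sentences of FOL.
They note that it is unclear how to extend their method to the Beth
properties. Jung and Wolter \cite{JW} took another way: they stay
within $\Ll_2$ and decide which definitions can be made explicit
there.

In this paper we prove that the answer for Beth definability is the
opposite of the one for interpolation. Each $\Ll_n$ has a least
extension $\Bb_n$ with the Beth property, and $\Bb_n$ does not even
contain $\Ll_{n+1}$. Our main result is that $\Bb_2$ has the finite
model property and is decidable. Since $\Ll_3$ is undecidable, this
shows that $\Ll_n$, $n\ge2$, has a decidable extension with the Beth
property exactly when $n=2$.

The difficulty is that a logic with the Beth property can say that an
implicit definition has \emph{no} solution. This is a universal
second-order statement, and such statements may be nested. When a
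model is shrunk to a finite one, new solutions may appear. We show
that the shrinking can be arranged so that it can be done twice,
independently. A new solution would then appear twice, contradicting
uniqueness.

\section{The Main Theorem}

Let $n\ge 2$. Languages consist of relation symbols of ranks
$1,\dots,n$, equality is allowed, and models are the usual ones. The
formulas of $\Ll_n$ are the FOL formulas with variables
$v_0,\dots,v_{n-1}$ only. An \emph{extension} of $\Ll_n$ is a logic
that contains $\Ll_n$ and is closed, up to equivalence, under
substituting formulas $\psi(v_0,\dots,v_{k-1})$ for $k$-ary relation
symbols.

Let $\bar R$ be a finite list of relation symbols. A sentence or
theory $\Sigma$ is \emph{univocal in} $\bar R$ if no two distinct
models of $\Sigma$ differ in the interpretation of $\bar R$ only. A
logic has the \emph{Beth property} if for each of its theories
$\Sigma$ that is univocal in $\bar R$ it has formulas $\theta_i$, not
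containing $\bar R$, such that
$\Sigma\models\forall\bar v(R_i(\bar v)\leftrightarrow\theta_i)$ for
all $i$. A background theory may be included in $\Sigma$.

The formulas of $\Bb_n$ are generated by the following rules.
\begin{description}
\item Atomic formulas of $\Ll_n$ are formulas.
\item If $\varphi,\psi$ are formulas and $i<n$, then $\neg\varphi$,
$\varphi\land\psi$ and $\exists v_i\varphi$ are formulas.
\item If $\psi$ is a formula and $\chi$ is a sentence of $\Bb_n$
univocal in $\bar R$, then $(\iota\bar R:\chi)\psi$ is a formula. It
binds $\bar R$ and means $\exists\bar R(\chi\land\psi)$.
\end{description}
We call $(\iota\bar R:\chi)$ a \emph{description}.

For example, let $\chi(P)$ say that the model is a graph, $P$ is a
clique, the complement of $P$ is independent, each vertex in $P$ has
a neighbor outside $P$, and each vertex outside $P$ has a
non-neighbor in $P$. This is an $\Ll_2$-sentence, and it is univocal
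in $P$. Indeed, if $P,P'$ are solutions and $a\in P-P'$, then $a$ has
a neighbor $b\notin P$ and a non-neighbor $c\in P'$. Both lie in
$P'-P$, which is impossible, as this set is both a clique and
independent. In the path with four vertices $(\iota P:\chi)P(v_0)$
defines the two inner vertices, although all four satisfy the same
$\Ll_2$-formulas.

\begin{thm}\label{main}(Beth closure of $\Ll_n$.) Let $n\ge 2$.
\begin{description}
\item[(i)] $\Bb_n$ is an extension of $\Ll_n$ with the Beth property,
and every such extension can express all formulas of $\Bb_n$.
\item[(ii)] Each formula of $\Bb_n$ is equivalent to a FOL formula,
but $\Bb_n$ cannot express that a graph has a clique of size $n+1$.
\item[(iii)] Each satisfiable formula of $\Bb_2$ has a finite model.
It is decidable whether an expression is a formula of $\Bb_2$, and
whether such a formula is satisfiable.
\end{description}
\end{thm}

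\pf Parts (i) and (ii) are short, and we begin with them. Suppose
that $\chi,\psi$ are expressible in a logic that has the Beth
property and is closed under substitution. If $\bar\theta$ are
explicit definitions for the univocal $\chi(\bar R)$, then
\begin{equation}\label{elim}
(\iota\bar R:\chi)\psi\quad\mbox{is equivalent to}\quad
\chi(\bar\theta)\land\psi(\bar\theta).
\end{equation}
By induction, such an extension of $\Ll_n$ expresses all of $\Bb_n$.
In particular FOL does, so $\Bb_n$ is compact. The translation into
FOL is effective, because $\bar\theta$ can be found by searching
through proofs.

The logic $\Bb_n$ is closed under substitution. Indeed, substitution
preserves univocality (after renaming bound symbols), and the free
variables of a formula can be rearranged by permuting all variables
and by using $\exists v_i(v_i=v_j\land\dots)$. If a theory $\Sigma$
is univocal in $\bar R$, then by compactness so is a finite
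conjunction $\sigma$ of its members, and
$(\iota\bar R:\sigma)R_i(\bar v)$ defines $R_i$. This proves (i).

For (ii), compare the countable random graph with Henson's
homogeneous graph without $(n+1)$-cliques \cite{Henson}. Both are
homogeneous, and both embed all graphs with at most $n$ vertices.
Interpret any further symbols by the same quantifier-free formulas in
the two graphs. We claim that each formula of $\Bb_n$ is then
equivalent in both to one and the same quantifier-free formula. The
induction step for $\exists v_i$ follows from the two properties just
stated. A solution of a univocal $\chi$ in one graph is invariant
under automorphisms, so it has a quantifier-free definition. By the
induction hypothesis this definition gives a solution in the other
graph, too, which settles the step for descriptions. Hence the two
graphs satisfy the same sentences of $\Bb_n$.

\medskip
The rest of the proof is about (iii). We write $x,y$ for $v_0,v_1$.
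Let $\Bu$ be the part of $\Bb_2$ in which descriptions bind unary
symbols only. It is an extension of $\Ll_2$, by the argument above.
In Steps 1--5 we prove the finite model property for $\Bu$, and in
Step 6 we show that $\Bu$ is as expressive as $\Bb_2$.

\step{Step 1. Terms.}
Fix a finite set of binary symbols. A \emph{link} is a set of
formulas of the form $R(x,y)$ or $R(y,x)$. Let $\Lambda$ be the
finite set of links, and let $\tau\cv$ be $\tau$ with $x,y$
interchanged. In a model we write $a\lk b$ if $a\ne b$ and $\tau$ is
the set of such formulas true of $a,b$. The \emph{letters} are the
unary symbols and, for each binary $R$, a symbol $R^\circ$ for
$\{a:R(a,a)\}$. A model is given by its links together with an
arbitrary assignment of subsets to the letters. Put
\[ \Diamond_\tau U:=\{a : a\lk b\mbox{ for some }b\in U\}. \]

\emph{Terms} denote subsets. They are built from letters by Boolean
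operations, by the $\Diamond_\tau$, and by forming
$(\iota\bar P:g)t$. Here $\bar P$ are unary symbols, $t$ is a term,
and $g$ is a \emph{univocal} term: in each model at most one choice
of $\bar P$ makes $g$ the whole universe. Such a choice is a
\emph{solution} of $g$. The value of $(\iota\bar P:g)t$ is that of
$t$ at the solution, and it is empty if there is no solution. Each
term is expressed by a formula of $\Bu$.

Conversely, each formula of $\Bu$ is equivalent to a disjunction of
formulas
\[ \alpha(x,y)\land t(x)\land t'(y), \]
where $t,t'$ are terms and $\alpha$ is $x=y$ or $x\lk y$. Indeed,
such disjunctions include the atomic formulas and are closed under
Boolean connectives. Applying $\exists y$ to one disjunct gives
$(t\cap t')(x)$ or $(t\cap\Diamond_\tau t')(x)$, and $\exists x$ is
symmetric. In particular, by putting $y=x$, a sentence $\chi$ is
equivalent to $g(x)$ for a term $g$. If $\chi$ is univocal in
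$\bar P$, then so is $g$, and $(\iota\bar P:\chi)$ turns the above
disjunct into
$\alpha\land((\iota\bar P:g)t)(x)\land((\iota\bar P:g)t')(y)$.

\step{Step 2. Frames.}
A \emph{frame} is a nonempty set $X$ with binary relations $\lk$,
$\tau\in\Lambda$, satisfying the conditions below. A point $a$ is a
\emph{king} if it has no \emph{self-link} $a\lk a$.
\begin{description}
\item[(F1)] $a\lk b$ if and only if $b\to_{\tau\cv}a$.
\item[(F2)] There is a link from $a$ to $b$ whenever $a\ne b$.
\item[(F3)] There is only one link from a king to any other point.
\end{description}
A point stands for a class of elements. Models are just the frames
consisting of kings, together with an assignment to the letters.

A \emph{cover} is a surjection $e:X\to Y$ between frames such that
$a\lk b$ implies $e(a)\lk e(b)$, and $e(a)\lk c$ implies that
$a\lk b$ for some $b\in e^{-1}(c)$. It is \emph{transitive} if the
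automorphisms $\gamma$ of $X$ with $e\gamma=e$ act transitively on
each fiber.

A \emph{field} on a frame $X$ is a Boolean algebra $\A$ of subsets
closed under all $\Diamond_\tau$. An example is the power set
$\Pw(X)$. We evaluate terms in $\A$, under assignments from $\A$, by
admitting solutions from $\A$ only; we give $(\iota\bar P:g)t$ the
empty value unless there is exactly one. The value of a term is
first-order definable in the algebra $\A$. Hence evaluation commutes
with isomorphisms and ultraproducts.

An \emph{embedding} of fields is a Boolean embedding that commutes
with the $\Diamond_\tau$. For example, $e^{-1}$ is one if $e$ is a
cover. An embedding is \emph{faithful} if it commutes with all terms.

\begin{lem}\label{test}
Let $J$ be a class of embeddings with the following property.
Whenever all members of $J$ commute with a univocal term $g$, and
$j:\A\to\B$ is in $J$, each solution of $g$ in $\B$ under an
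assignment from $j[\A]$ lies in $j[\A]$. Then all members of $J$ are
faithful.
\end{lem}
\pf Use induction on terms, for all of $J$ at once. At
$(\iota\bar P:g)t$, the induction hypothesis and the assumption show
that $j$ maps the solutions of $g$ in $\A$ bijectively onto those in
$\B$.\eop

Now we realize any frame $X$ by a frame $W$ of kings, by the
group-labelling method of \cite{AN21}. Let $m=4|\Lambda|+1$. For
non-kings $a,b\in X$ choose a map $\lambda_{ab}$ from $\mathbb Z_m$
(from $\mathbb Z_m-\{0\}$ if $a=b$) \emph{onto} the set of links from
$a$ to $b$, in such a way that
$\lambda_{ba}(-k)=\lambda_{ab}(k)\cv$. This is possible by (F1), (F2)
and the choice of $m$. Let $W$ consist of the kings of $X$ and the
pairs $(a,k)$, with $a$ a non-king and $k\in\mathbb Z_m$. The link
from $(a,k)$ to a different pair $(b,l)$ is $\lambda_{ab}(l-k)$. The
link between a king of $X$ and any other element of $W$ is copied
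from $X$, by (F3). The projection $W\to X$ is a cover, and it is
transitive because $(a,k)\mapsto(a,k+1)$ is an automorphism. We call
any such $W$ a \emph{realization} of $X$. It is finite if $X$ is.

\begin{lem}\label{trans}
For every frame $X$, a univocal term has at most one solution in
$\Pw(X)$ under any assignment. If $e:X\to Y$ is a transitive cover,
then $e^{-1}:\Pw(Y)\to\Pw(X)$ is faithful.
\end{lem}
\pf Suppose that the first statement holds for $X$, and $e:X\to Y$ is
transitive. A solution under an assignment pulled back from $Y$ is
unique, so it is invariant under the automorphisms over $Y$.
Therefore it consists of unions of fibers, and $e^{-1}$ is faithful
by Lemma~\ref{test}. It follows that the first statement holds for
$Y$. That statement holds for frames of kings by definition. Using
realizations, we get it for all frames.\eop

\step{Step 3. Stone frames.}
For a field $\A$, let $\St\A$ be its Stone space of ultrafilters. Put
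$u\lk v$ if for all $U\in u$, $V\in v$ there are $a\in U$, $b\in V$
with $a\lk b$. We use these standard facts of J\'onsson--Tarski
duality (see \cite[Ch.~5]{BRV}). The relations $\lk$ are closed. The
clopen sets are closed under the $\Diamond_\tau$ and form an algebra
$\Cl(\St\A)$ isomorphic to $\A$. An embedding $\A\to\B$ induces a
continuous cover $\St\B\to\St\A$.

We check that $\St\A$ is a frame. (F1) is clear. If $u\ne v$ had no
link, then, as $\Lambda$ is finite, there would be disjoint $U\in u$,
$V\in v$ with no link between them, contradicting (F2). Similarly, if
$u$ has no self-link, then some $U\in u$ has no link inside it, so
$U=\{a\}$ for a king $a$. The sets $\{b:a\lk b\}$ belong to $\A$ and
are disjoint for different $\tau$, which gives (F3).

We call the frames $\St\A$ \emph{Stone frames}. For any frame $X$ put
$\beta X:=\St\Pw(X)$. If $e$ is a cover, then $\beta e$ is a
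continuous cover. If $N$ is a Stone frame, then the inclusion
$\Cl(N)\subseteq\Pw(N)$ induces the continuous cover
$\lim:\beta N\to N$ that takes each ultrafilter to its limit.

\step{Step 4. A repeatable construction creates no solutions.}
The next lemma is where uniqueness does its main work.

\begin{lem}\label{rep}
Let $\G$ be a functor from sets to sets, with a natural
transformation $\eta_Y:Y\to\G Y$. Let $\Kk$ be a category whose
objects are Stone frames, possibly with extra data, and whose
morphisms are continuous covers. Assume the following.
\begin{description}
\item[(a)] $\G$ lifts to a functor $\Kk\to\Kk$, and for each object
$N$ the Stone frame $\G N$ is $\beta X$ for some frame $X$.
\item[(b)] There are morphisms $\varepsilon_N:\G N\to N$, natural on
$\Kk$, with $\varepsilon_N\eta_N=\id$.
\end{description}
Then each $\varepsilon_N^{-1}:\Cl(N)\to\Cl(\G N)$ is faithful.
\end{lem}
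The maps $\eta_N$ need not be continuous, and need not be covers.
\smallskip

\pf We apply Lemma~\ref{test} to the class $J$ of all embeddings
$d^{-1}$ between clopen fields, where
\[ d=\G^i\varepsilon_N:\G^{i+1}N\to\G^iN \]
for some $i\ge 0$ and some object $N$. Fix such a $d$ and put
\[ d_0:=\G^i\varepsilon_{\G N},\qquad d_1:=\G^{i+1}\varepsilon_N,
\qquad s:=\G^i\eta_{\G N}. \]
Both $d_0$ and $d_1$ map $\G^{i+2}N$ to $\G^{i+1}N$, and
$d_0^{-1},d_1^{-1}\in J$. Naturality of $\varepsilon$, the identity
in (b), and naturality of $\eta$ give, respectively,
\begin{equation}\label{split}
dd_0=dd_1,\qquad d_0s=\id,\qquad d_1s=(\G^i\eta_N)\,d .
\end{equation}

Suppose that all of $J$ commutes with the univocal term $g$. Let
$\bar U$ be a solution of $g$ in $\Cl(\G^{i+1}N)$ under an assignment
$d^{-1}\bar Q$. Then $d_0^{-1}\bar U$ and $d_1^{-1}\bar U$ are
solutions in $\Cl(\G^{i+2}N)$, and by (\ref{split}) they are
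solutions under the same assignment. This field is isomorphic to some
$\Pw(X)$ by (a). So $d_0^{-1}\bar U=d_1^{-1}\bar U$, by
Lemma~\ref{trans}. Hence for each member $U$ of $\bar U$,
\[ U=s^{-1}d_0^{-1}U=s^{-1}d_1^{-1}U=d^{-1}V,\qquad
\mbox{where }V:=(\G^i\eta_N)^{-1}U. \]
Since $d$ is a continuous surjection between compact Hausdorff spaces
and $d^{-1}V$ is clopen, $V$ is clopen. Thus $\bar U$ lies in the
range of $d^{-1}$.\eop

As a first application, let $\Kk$ consist of all Stone frames and
continuous covers. Take $\G=\beta$ and $\varepsilon=\lim$, and let
$\eta$ send points to principal ultrafilters. We obtain:
\begin{equation}\label{clop}
\mbox{for a Stone frame $N$, the inclusion
$\Cl(N)\subseteq\Pw(N)$ is faithful.}
\end{equation}

\step{Step 5. Finite approximations.}
Fix a Stone frame $M$. Let $T$ be the set of all partitions $\kappa$
of $M$ into finitely many blocks, which may be \emph{arbitrary}
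subsets. Choose an ultrafilter $\Uu$ on $T$ such that each
$Z\subseteq M$ is a union of blocks of $\kappa$ for most $\kappa$.
Here and below, ``most'' refers to $\Uu$.

A point $a$ is \emph{$\kappa$-hard} if $\{a\}\in\kappa$, and
\emph{$\kappa$-soft} otherwise. Let $M^\kappa$ have the same points
as $M$. Links to or from a hard point are as in $M$. For soft $a,b$,
possibly equal, put $a\lk b$ in $M^\kappa$ if in $M$ the link $\tau$
goes from some point of the block of $a$ to some point of the block
of $b$. No link is lost, and all soft points have self-links, so
$M^\kappa$ is a frame.

\begin{lem}\label{approx}
For any term $t$ and any assignment from $\Cl(M)$, the value of $t$
in $\Pw(M^\kappa)$ equals its value in $\Cl(M)$, for most $\kappa$.
\end{lem}
\pf We extend the passage from $M$ to the $M^\kappa$ to a functor,
and apply Lemma~\ref{rep}.

For a set $Y$ let ${}^*Y:=Y^T/\Uu$. Its \emph{internal} subsets are
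the ultraproducts $[Z_\kappa]$ of families of subsets
$Z_\kappa\subseteq Y$, and we write ${}^*Z$ when the family is
constant. Let $\Hh Y$ be the set of ultrafilters of the Boolean
algebra of internal sets. This is a functor on sets: for $e:Y'\to Y$,
the ultrafilter $\Hh e(w)$ consists of the internal $V$ with
$({}^*e)^{-1}V\in w$. There are natural maps
\[ \begin{array}{ll}
p:\Hh Y\to\beta Y,\qquad & p(w):=\{Z\subseteq Y:{}^*Z\in w\},\\
\nu:Y\to\Hh Y, & \nu(a):=\{[Z_\kappa]: a\in Z_\kappa
\mbox{ for most }\kappa\}.
\end{array} \]

If $N$ is a frame, then so is its ultrapower ${}^*N$, and the
internal sets form a field on it. By Step 3 this makes $\Hh N$ a
frame. We call its links \emph{old}. With respect to the old links,
$p$ is a cover, and so is $\Hh e$ for each cover $e$.

The internal subsets of ${}^*M$ also form a field on the frame
$\prod_\kappa M^\kappa/\Uu$. Let $H$ be the Stone frame of this
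field. So $H$ has the same points as $\Hh M$, and
\[ \Cl(H)\cong\textstyle\prod_\kappa\Pw(M^\kappa)/\Uu . \]

Let the objects of $\Kk$ be the Stone frames $N$ equipped with a
continuous cover $h:N\to M$. Let its morphisms be the continuous
covers commuting with these maps. For an object $N$ put $f:=\Hh h$.
Call $w\in\Hh N$ \emph{soft} if it contains the internal set
\[ S:=[\,\{a\in N: h(a)\mbox{ is $\kappa$-soft}\}\,], \]
and \emph{hard} otherwise. We add a \emph{new} link $w\lk w'$
whenever
\begin{equation}\label{new}
w,w'\mbox{ are soft},\quad p(w)\lk p(w')\mbox{ in }\beta N,\quad
f(w)\lk f(w')\mbox{ in }H .
\end{equation}
From now on $\Hh N$ carries both the old and the new links. We verify
three claims.

\smallskip
{\em Claim 1. $\Hh N$ is a frame, and $p:\Hh N\to\beta N$ is a
cover.} New links are mapped to links by $p$, and old links suffice
for lifting. (F1) and (F2) are clear. All links at a hard point are
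old, so for (F3) it is enough to show that each soft $w$ has a
self-link.

Suppose that $w$ has none. As $\Lambda$ is finite, (\ref{new}) gives
sets $Z\in p(w)$ and $[Y_\kappa]\in f(w)$ such that, for most
$\kappa$, no link occurs both inside $Z$ in $N$ and inside $Y_\kappa$
in $M^\kappa$. The set ${}^*Z\cap({}^*h)^{-1}[Y_\kappa]\cap S$
belongs to $w$, so it is nonempty. Thus for most $\kappa$ there is
$a\in Z$ such that $h(a)$ is $\kappa$-soft and lies in $Y_\kappa$.
Also, for most $\kappa$ the set $h[Z]$ is a union of blocks. Take
$\kappa$ with all these properties. The block of $h(a)$ contains
another point, and this is $h(b)$ for some $b\in Z$. Then $a\ne b$,
so $a\lk b$ for some $\tau$. Hence $h(a)\lk h(b)$ in $M$, and so
$h(a)\lk h(a)$ in $M^\kappa$. Now $\tau$ occurs both inside $Z$ and
inside $Y_\kappa$, a contradiction.

\smallskip
{\em Claim 2. If $e:N'\to N$ is a morphism of $\Kk$, then $\Hh e$ is
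a cover.} Old links are preserved and can be lifted. The map $\Hh e$
preserves and reflects softness, it commutes with the maps $f$, and
$p\circ\Hh e=\beta e\circ p$. So it preserves new links.

To lift these, let $w=\Hh e(w')$ and let $w\lk v$ be new. Since
$\beta e$ is a cover, there is $q\in\beta N'$ with $p(w')\lk q$ and
$\beta e(q)=p(v)$. If $Z\in q$ and $V\in v$, then $e[Z]\in p(v)$, so
$V$ meets ${}^*(e[Z])={}^*e[{}^*Z]$. That is, ${}^*Z$ meets
$({}^*e)^{-1}V$. Hence some $v'\in\Hh N'$ contains all these sets
${}^*Z$ and $({}^*e)^{-1}V$. Then $\Hh e(v')=v$ and $p(v')=q$. It
follows that $v'$ is soft and $f(v')=f(v)$. So $w'\lk v'$ by
(\ref{new}).

\smallskip
{\em Claim 3. For the object $M$ with $h=\id$, the frame $\Hh M$ is
$H$.} Clearly both old and new links are links of $H$. Conversely,
let $w\lk w'$ in $H$. If one of $w,w'$ is hard, then the link is old,
because $M^\kappa$ and $M$ agree at $\kappa$-hard points. Suppose
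that both are soft, and let $Z\in p(w)$, $Z'\in p(w')$. For most
$\kappa$ these sets are unions of blocks, and $\tau$ goes from a
point of $Z$ to a point of $Z'$ in $M^\kappa$. Then the same holds in
$M$. Thus $p(w)\lk p(w')$, and the link is new.

\smallskip
Now put $\G:=\beta\Hh$, and let $\eta(a)$ be the principal
ultrafilter at $\nu(a)$. For an object $N$ let
\[ r_N:=\lim\circ\, p:\Hh N\to N,\qquad
\varepsilon_N:=\lim\circ\,\beta r_N:\G N\to N . \]
By Claim 1 and Step 3, $\G N$ is a Stone frame of the form $\beta X$,
and $\varepsilon_N$ is a continuous cover. We make $\G N$ an object
of $\Kk$ by equipping it with $h\varepsilon_N$. Continuous maps
commute with $\lim$, so $\varepsilon$ is natural. This and Claim 2
show that $\G$ takes morphisms to morphisms. Finally,
$r_N\nu=\id$, and so $\varepsilon_N\eta_N=\id$. Therefore
$\varepsilon_M^{-1}$ is faithful, by Lemma~\ref{rep}.

By Claim 3 we have $\Cl(\G M)\cong\Pw(H)$. Under this isomorphism,
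$\varepsilon_M^{-1}$ takes a clopen $U\subseteq M$ to
$r_M^{-1}U=\{w:{}^*U\in w\}$, which is clopen in $H$. By
(\ref{clop}), terms have the same values in $\Cl(H)$ as in $\Pw(H)$.
Hence the diagonal map $\Cl(M)\to\prod_\kappa\Pw(M^\kappa)/\Uu$
commutes with all terms. The lemma follows by \L o\'s's theorem.\eop

We can now prove the finite model property for $\Bu$. By Step 1 it is
enough to consider a term $t$ that is nonempty in some model $W$. Let
$M:=\beta W$. Since $\Cl(M)\cong\Pw(W)$, the term $t$ is nonempty in
$\Cl(M)$ under some assignment. By Lemma~\ref{approx}, choose
$\kappa$ so that $t$ is nonempty in $\Pw(M^\kappa)$ and the sets
assigned to its letters are unions of blocks.

Call two points \emph{alike} if they are in the same block and have
the same links to each $\kappa$-hard point. There are finitely many
classes of alike points. The links from $a$ to $b$ in $M^\kappa$
depend only on the classes of $a$ and $b$, so the classes form a
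finite frame $F$, and $M^\kappa\to F$ is a cover. It is transitive,
because transposing two alike points is an automorphism. By
Lemma~\ref{trans}, $t$ is nonempty in $\Pw(F)$, and hence in a
realization of $F$. This is a finite model.

\step{Step 6. Binary descriptions are not needed.}
We show that $\Bu$ has the Beth property. Then, by (i), it expresses
all of $\Bb_2$. By compactness it is enough to treat a single
sentence $\sigma(\bar D)$ of $\Bu$ that is univocal in $\bar D$. Let
$L$ be the set of its other free symbols. Links and terms now refer
to $L\cup\bar D$. The \emph{$L$-part} of a link consists of its
formulas not involving $\bar D$.

Let $W$ be a model of $\sigma$, and let $\A$ be the field of the
subsets of $W$ defined by terms of this language. Any assignment from
$\A$ is given by terms. Substituting them into a univocal $g$ yields
a univocal $g'$, and a solution in $\Pw(W)$ consists of the values of
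the terms $(\iota\bar P:g')P_i$. So $\A\subseteq\Pw(W)$ is faithful,
by Lemma~\ref{test}. Let $X:=\St\A$, and assign to each letter the
clopen set corresponding to its value in $W$. The term that expresses
$\sigma$ has full value in $\Cl(X)$, and so in $\Pw(X)$ by
(\ref{clop}). By Lemma~\ref{trans}, \emph{every} realization of $X$,
with the assignment pulled back from $X$, is a model of $\sigma$.

We claim that two different links $\tau,\tau'$ from a point $a$ to a
point $b$ of $X$ cannot have the same $L$-part. Suppose that they do.
Then neither point is a king. There is room in $\mathbb Z_m$ to
choose a realization in which $\lambda_{ab}$ takes the value $\tau$
at two of the arguments $1,\dots,2|\Lambda|$. Change the value at one
of them to $\tau'$, and change the corresponding value of
$\lambda_{ba}$ to ${\tau'}\cv$. The result is again a realization.
These are two distinct models of $\sigma$ that differ in $\bar D$
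only, a contradiction.

So if $\tau\ne\tau'$ have the same $L$-part, then $\lk$ and
$\to_{\tau'}$ are disjoint closed subsets of $X\times X$. They are
therefore separated by a finite union of clopen rectangles. The
natural map $W\to X$ preserves links. Hence there are
$U_1,\dots,U_k\in\A$ such that in $W$ the link between two distinct
elements is determined by its $L$-part and by which of the $U_i$
contain each of the two. Include among the $U_i$ the values of the
letters coming from $\bar D$. Then $\bar D$ is defined in $W$ by
quantifier-free formulas $\bar\delta(\bar P)$ of the language
$L\cup\bar P$, when $\bar P$ is interpreted as $\bar U$. Let
$\theta_i(x;\bar D)$ be a formula of $\Bu$ defining $U_i$, and put
\[ \chi(\bar P):=\sigma(\bar\delta(\bar P))\land\bigwedge_i\forall x
\big(P_i(x)\leftrightarrow\theta_i(x;\bar\delta(\bar P))\big). \]
This sentence is univocal in $\bar P$: the first conjunct determines
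the relations $\bar\delta(\bar P)$, and these determine $\bar P$. It
has a solution in $W$. In any model of $\sigma$ where it has a
solution $\bar P$, the formulas $\bar\delta(\bar P)$ define $\bar D$.

Each model of $\sigma$ thus satisfies $(\iota\bar P:\chi)\top$ for
one of the sentences $\chi$ obtained in this way. By compactness,
finitely many $\chi_j$ suffice. Let $\bar\delta_j$ be the formulas
that come with them. Then
$\bigvee_j(\iota\bar P_j:\chi_j)\delta_{j,i}$ is an explicit
definition of $D_i$ in $\Bu$. Hence $\Bb_2$ is equivalent to $\Bu$,
and it has the finite model property.

\step{Step 7. Decidability.}
To decide whether a formula of $\Bb_2$ is satisfiable, translate it
into FOL by (\ref{elim}), and search in parallel for a refutation and
for a finite model. One of the searches succeeds. To decide whether
an expression is a formula, proceed from its innermost parts
outwards. At a description $(\iota\bar R:\chi)$, we already know that
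$\chi$ is a sentence of $\Bb_2$. It is univocal if and only if the
$\Bb_2$-sentence
\[ \chi(\bar R)\land\chi(\bar R')\land
\bigvee_i\exists\bar v\,\neg(R_i(\bar v)\leftrightarrow R'_i(\bar v))
\]
is unsatisfiable, and this we can decide. The proof of
Theorem~\ref{main} is complete.\hfill$\Box$

\bigskip\bigskip

Applied to the last displayed sentence, the finite model property
shows that a sentence of $\Bb_2$ which is univocal in finite models
is univocal in all models. So $\Bb_2$ has the Beth property for
single sentences also when only finite models are allowed. On the
other hand, by part (ii) and \cite{CC}, $\Bb_2$ does not have Craig
interpolation. Our theorem concerns the Beth property in the sense
used in \cite{AN14}, where the explicit definition may use all
symbols other than those being defined. It does not concern the
projective version.

Closing a logic under implicit definitions is an old idea of abstract
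model theory, see \cite{MS}. The Beth companions of Carai, Kurtzhals
and Moraschini \cite{CKM} are a related algebraic notion. Step 1
adapts the known translation of $\Ll_2$ into modal logic \cite{LSW}.
The frames $M^\kappa$ are filtrations, and the special treatment of
kings is familiar from proofs of the finite model property of $\Ll_2$
itself \cite{Mort,GKV}. Step 6 is related to the no-cut lemma of
\cite{AN21}. The identities (\ref{split}) are those of a split
coequalizer \cite[VI.6]{Mac}. The earlier result closest to Step 5 is
the theorem of Jung and Wolter \cite{JW} that two $\Ll_2$-formulas
with $\Ll_2$-bisimilar models have such models that are finite. It
suggested our approach for a single description. The new element is
the functorial construction, which copes with nested ones.

Our proof gives no explicit bound on the size of the finite models,
and we do not know whether $\Bb_2$ can be decided in elementary time.
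We also do not know whether two-variable logic with counting has a
decidable extension with the Beth property. That logic lacks the
finite model property, so a different method would be needed.

\end{document}
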